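\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\S{\Sigma}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\RR{\mathbb{R}}
\def\BB{\mathbb{B}}
\def\SS{\mathbb{S}}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[Capillary Alexandrov-Fenchel inequalities via mixed volumes]
{Alexandrov-Fenchel inequalities for convex capillary hypersurfaces in a ball via mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Alexandrov-Fenchel inequalities and the Gauss-Bonnet-Chern formula of Weng and Xia for convex hypersurfaces with capillary boundary in the unit ball. We first identify certain weighted curvature integrals with the mixed volumes of two explicit convex bodies. We then deform the hypersurface to a spherical cap by an ordinary differential equation, so that no parabolic theory is needed. The same proof compares the $k$-th and $l$-th quermassintegrals for all $0\le k<l\le n$.
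\end{abstract}
\maketitle

\section{Introduction}

Round balls solve the isoperimetric problem in $\RR^{n+1}$. Among convex bodies they also minimize each quermassintegral when one of lower order is prescribed, as a consequence of the classical Alexandrov-Fenchel inequality for mixed volumes, see \cite{Sch}. In the relative isoperimetric problem in the unit ball $\BB^{n+1}$, the extremal hypersurfaces are spherical caps and flat balls, cf.\ \cite{BS,WX}. They meet $\SS^n=\p\BB^{n+1}$ at a right angle, or at another constant angle if a wetting energy is added to the area.

The higher order problem in the ball was introduced by Scheuer-Wang-Xia \cite{SWX} for the right angle and by Weng-Xia \cite{WeX} for angles $\theta\in(0,\frac\pi2]$. They defined quermassintegrals and, for convex hypersurfaces, compared the $n$-th one with those of lower order. Hu-Wei-Yang-Zhou \cite{HWYZ} obtained the comparisons with the volume, and Pan-Yang \cite{PY} found further inequalities for $\theta=\frac\pi2$. Pan-Scheuer \cite{PS} treated all pairs of indices for $\theta$-horocap-convex hypersurfaces. These works use parabolic curvature flows with a boundary condition. Our aim is to prove the theorem of Weng-Xia without solving any partial differential equation.

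\medskip

Let $n\ge2$ and $M=\overline{\BB}^n$. We consider hypersurfaces $\S=x(M)$, where $x:M\to\overline{\BB}^{n+1}$ is a smooth embedding with $x^{-1}(\SS^n)=\p M$. Let $\nu$ be a unit normal and $h$ the Weingarten map, $d\nu=dx\circ h$.

\begin{defn}
We say that $\S$ has $\theta$-capillary boundary if $\<x,\nu\>=-\cos\theta$ on $\p M$. It is convex if $h\ge0$, and strictly convex if $h>0$.
\end{defn}

For $e\in\SS^n$ and $0<r<\infty$, the basic examples are the spherical cap and the flat ball,
\begin{align*}
C_{\theta,r}(e)&=\{y\in\overline{\BB}^{n+1}:|y-d(r)e|=r\},\qquad d(r):=\sqrt{r^2+2r\cos\theta+1},\\
C_{\theta,\infty}(e)&=\{y\in\overline{\BB}^{n+1}:\<y,e\>=\cos\theta\}.
\end{align*}

Let $\widehat\S$ be the closure of the component of $\BB^{n+1}\setminus\S$ out of which $\nu$ points, and let $\widehat{\p\S}=\widehat\S\cap\SS^n$. Write $\sigma_k=\binom nkH_k$ for the $k$-th elementary symmetric function of the principal curvatures, with $H_0=1$ and $H_{n+1}=0$. The quermassintegrals of \cite{WeX} are $W_{0,\theta}(\widehat\S)=|\widehat\S|$ and, for $0\le k\le n$,
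\begin{equation}\label{def}
\begin{split}
&(n+1)W_{k+1,\theta}(\widehat\S)=\int_\S H_k\,dA-\cos\theta\sin^k\theta\,W_k^{\SS^n}(\widehat{\p\S})\\
&\quad-\sum_{j=0}^{k-1}\frac{(-1)^{k+j}}{n-j}\binom kj\big[(n-k)\cos^2\theta+k-j\big]\cos^{k-1-j}\theta\sin^j\theta\,W_j^{\SS^n}(\widehat{\p\S}),
\end{split}
\end{equation}
where the term with $W_k^{\SS^n}$ is omitted if $k=n$. The spherical quermassintegrals $W_j^{\SS^n}$ are recalled in Section \ref{sec-var}. Put
\[
f_k(r):=W_{k,\theta}\big(\widehat{C_{\theta,r}(e)}\big),\qquad 0<r\le\infty .
\]

\begin{thm}\label{main}
Fix $\theta\in(0,\frac\pi2]$. Every convex hypersurface $\S\subset\overline{\BB}^{n+1}$ with $\theta$-capillary boundary satisfies
\begin{equation}\label{gbc}
W_{n+1,\theta}(\widehat\S)=\frac{\omega_n}{2(n+1)}\,I_{\sin^2\theta}\Big(\frac n2,\frac12\Big),
\end{equation}
where $\omega_n=|\SS^n|$ and $I$ is the regularized incomplete beta function. For $0\le k\le n$ the function $f_k$ is strictly increasing and its range contains $W_{k,\theta}(\widehat\S)$. For $0\le k<l\le n$,
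\begin{equation}\label{af}
W_{l,\theta}(\widehat\S)\ge(f_l\circ f_k^{-1})\big(W_{k,\theta}(\widehat\S)\big),
\end{equation}
with equality exactly when $\S=C_{\theta,r}(e)$ for some $e\in\SS^n$ and $r\in(0,\infty]$.
\end{thm}

Formula \eqref{gbc} and the case $l=n$ of \eqref{af} form the main theorem of \cite{WeX}. The other values of $l$ come from the same argument. To our knowledge, the complete family \eqref{af} is new under convexity alone. For surfaces we recover the Minkowski type inequality of \cite{WeX}.

\begin{cor}
If $n=2$ and $\S$ is as in Theorem \ref{main}, then
\[
2\int_\S H_1dA-\sin\theta\cos\theta|\p\S|+(1+\cos^2\theta)|\widehat{\p\S}|\ge 6(f_2\circ f_1^{-1})\Big(\frac{|\S|-\cos\theta|\widehat{\p\S}|}{3}\Big).
\]
\end{cor}

We now describe the proof. For a unit vector $e$, consider the weights
\begin{equation}\label{weights}
\phi:=\<x+\cos\theta\,\nu,e\>,\qquad \psi:=\<X_e,\nu\>,\qquad X_e:=\<x,e\>x-\tfrac12(1+|x|^2)e,
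\end{equation}
which go back to Wang-Xia \cite{WX}. Following the strategy of Guan-Li \cite{GL15}, the papers \cite{SWX,WeX} move $\S$ with normal speed $\frac{H_{n-1}}{H_n}\phi-\psi$. We replace the curvature quotient by a number $\rho(t)$. The speed $\rho(t)\phi-\psi$ depends only on $t$, $x$ and $\nu$, so the motion is given by an ordinary differential equation for $(x,\nu)$. Monotonicity along it amounts to the log-concavity of the sequence
\[
\int_\S\psi\,dA,\quad\int_\S\phi\,dA,\quad\int_\S\phi H_1\,dA,\quad\dots,\quad\int_\S\phi H_n\,dA .
\]
Our main observation is that, up to the factor $n+1$, these numbers are the mixed volumes of two convex bodies in $\RR^{n+1}$.

This removes from the proof the parabolic curvature estimates, the regularity theory for oblique boundary value problems, Ghomi's extension theorem and the approximation of convex hypersurfaces by strictly convex ones. Besides elementary convexity and ODE theory, we use the classical Alexandrov-Fenchel inequality, Newton's inequality and Reilly's variational formulas, all stated in Section \ref{sec2}. No result about capillary hypersurfaces is assumed.

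The closest precedent for our observation is due to Xu \cite{Xu}, see also Bi-Hu \cite{BH}. He expressed weighted curvature integrals of closed static convex hypersurfaces in space forms as Euclidean mixed volumes, by projecting the hypersurface and its Gauss image. For capillary hypersurfaces in a half-space, mixed volumes were used by Mei-Wang-Weng-Xia \cite{MWWX}. Our two bodies and our flow were suggested by Lie sphere geometry \cite{Cecil}, which does not enter the proofs. For the recent solutions of the closed problem in the sphere and in hyperbolic space, see \cite{LWZ,WZ}.

\medskip
\noindent\textbf{Plan of the article.} In Section \ref{sec2} we derive the first variational formula, choose the vector $e$ and construct the two convex bodies. In Section \ref{sec3} we study the flow and prove Theorem \ref{main}.

\section{Convex capillary hypersurfaces and mixed volumes}\label{sec2}

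\subsection{Notation and preliminaries}

Throughout, $c=\cos\theta\ge0$ and $s=\sin\theta>0$. Once $e$ is fixed, we write $y_e=\<y,e\>$ and $y'=y-y_ee$ for $y\in\RR^{n+1}$.

Let $\S$ have $\theta$-capillary boundary and outward conormal $\mu$. On $\p\S$ we have $x=s\mu-c\nu$, and $\bar\nu=(\nu+cx)/s$ is the outward unit normal of $\widehat{\p\S}$ in $\SS^n$. Differentiating $\<x,\nu\>=-c$ along $\p\S$ shows that $\mu$ is a principal direction. Differentiating $\bar\nu$ shows that the Weingarten map $\widehat h$ of $\p\S\subset\SS^n$ satisfies
\begin{equation}\label{hhat}
h|_{T\p\S}=s\widehat h-cI .
\end{equation}

Newton's inequality \cite[Theorem 51]{HLP} states that for positive principal curvatures $H_j^2\ge H_{j-1}H_{j+1}$, $1\le j\le n-1$, with equality only if they all coincide.

A convex body is a compact convex set $L$ with interior points. Its support function is $S_L(y)=\max_{z\in L}\<y,z\>$. The mixed volume $V$ of $n+1$ convex bodies in $\RR^{n+1}$ is positive, symmetric and Minkowski linear in each argument. Writing $L[j]$ for $j$ copies of $L$, and $\nu_L$ for the outer unit normal, one has \cite[Section 5.1]{Sch}
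\begin{equation}\label{mixed}
(n+1)V(P,L[n])=\int_{\p L}S_P(\nu_L)\,d\mathcal H^n .
\end{equation}
The Alexandrov-Fenchel inequality (\cite[Theorem 7.3.1]{Sch}, see \cite{SvH} for a short proof) reads
\begin{equation}\label{classical}
V(P,Q,L_1,\dots,L_{n-1})^2\ge V(P,P,L_1,\dots,L_{n-1})\,V(Q,Q,L_1,\dots,L_{n-1}).
\end{equation}
We shall not need its equality cases.

\subsection{First variation of the quermassintegrals}\label{sec-var}

The quermassintegrals of $\widehat{\p\S}\subset\SS^n$ are $W_0^{\SS^n}=|\widehat{\p\S}|$, $W_1^{\SS^n}=\frac1n|\p\S|$ and
\[
W_j^{\SS^n}=\frac1n\binom{n-1}{j-1}^{-1}\int_{\p\S}\sigma_{j-1}(\widehat h)+\frac{j-1}{n-j+2}W_{j-2}^{\SS^n},\qquad 2\le j\le n-1 .
\]
We use two formulas of Reilly \cite{Reilly}. If $\p\S$ moves in $\SS^n$ with normal speed $\widehat f$, then
\begin{equation}\label{reilly1}
\frac d{dt}W_j^{\SS^n}=\binom nj^{-1}\int_{\p\S}\sigma_j(\widehat h)\widehat f,\qquad 0\le j\le n-1.
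\end{equation}
If $\p_tx=f\nu+T$ with $T$ tangential, and $\sigma_k^{ij}=\p\sigma_k/\p h_{ij}$, then
\begin{equation}\label{reilly2}
\p_t(\sigma_k\,dA)=\big[(k+1)\sigma_{k+1}f+\nabla_i(\sigma_kT^i-\sigma_k^{ij}\nabla_jf)\big]dA .
\end{equation}
The next formula is due to Weng-Xia \cite{WeX}. We reprove it, shortening their computation with a generating function.

\begin{prop}\label{fvf}
For a smooth family $\S_t$ of hypersurfaces with $\theta$-capillary boundary and normal speed $f$,
\[
\frac d{dt}W_{k,\theta}(\widehat{\S_t})=\frac{n+1-k}{n+1}\int_{\S_t}H_kf\,dA,\qquad0\le k\le n+1 .
\]
\end{prop}

\begin{proof}
The case $k=0$ is the variation of volume. Put $\beta_j(\tau)=(s\tau)^j(1-c\tau)^{n-1-j}$. Definition \eqref{def} is equivalent to
\begin{equation}\label{gen}
(n+1)\sum_{k=0}^n\binom nkW_{k+1,\theta}\,\tau^k=\int_\S\det(I+\tau h)\,dA+(\tau-c)\sum_{j=0}^{n-1}\binom nj\beta_j(\tau)W_j^{\SS^n}.
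\end{equation}
Indeed, the coefficient of $\tau^kW_j^{\SS^n}$ on the right is $-\binom nkcs^k$ for $j=k$. For $j<k$ it is $-(-1)^{k+j}c^{k-1-j}s^j$ times
\[
\binom nj\left[c^2\binom{n-1-j}{k-j}+\binom{n-1-j}{k-1-j}\right]=\binom nk\binom kj\frac{(n-k)c^2+k-j}{n-j}.
\]

Differentiating $|x|=1$ and $\<x,\nu\>=-c$ in $t$, and using $\p_t\nu=-\nabla f+h(T)$, we find on $\p\S_t$
\[
s\<T,\mu\>=cf,\qquad s\nabla_\mu f=(1+ch_{\mu\mu})f,\qquad \widehat f=f/s .
\]
By \eqref{hhat}, $D:=\det(I+\tau h|_{T\p\S})=\sum_j\beta_j(\tau)\sigma_j(\widehat h)$. Multiply \eqref{reilly2} by $\tau^k$, sum over $k$ and integrate. Since $\mu$ is a principal direction, the boundary term is
\[
\int_{\p\S_t}\big[(1+\tau h_{\mu\mu})\<T,\mu\>-\tau\nabla_\mu f\big]D=(c-\tau)\int_{\p\S_t}D\widehat f .
\]
By \eqref{reilly1}, it cancels the derivative of the last term of \eqref{gen}. Therefore $(n+1)\binom nk\frac d{dt}W_{k+1,\theta}=(k+1)\int_{\S_t}\sigma_{k+1}f\,dA$, which is the assertion.
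\end{proof}

\subsection{Estimates for convex hypersurfaces}

\begin{defn}
A hypersurface is admissible with respect to $e\in\SS^n$ if it is convex, has $\theta$-capillary boundary, and satisfies $\phi>0$, $\psi>0$ and $\nu_e<0$ on $M$.
\end{defn}

In this case $x_e=\phi-c\nu_e\ge\phi>0$. A flat ball is never admissible, since $x+c\nu$ vanishes at its center. The vector $e$ chosen below is the one used in \cite{WeX} for strictly convex $\S$.

\begin{prop}\label{convex}
Let $\S$ be convex with $\theta$-capillary boundary, and let $K=\widehat\S$.
\begin{enumerate}
\item $K$ is a convex body.
\item $\<x,\nu\>\le-c$ on $M$.
\item If $\S$ is not a flat ball, then $\operatorname{dist}(0,K)>c$ and $\S$ is admissible with respect to some $e$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The pairs $(y,z)$ with $[y,z]\subset\inte K$ form a nonempty open subset of the connected set $\inte K\times\inte K$. We show that it is closed. A limit segment lies in $K$ and in the open ball. Near a point where it meets $\S$, the set $K$ is the epigraph of a convex function, so the segment is tangent to $\S$ and locally contained in $\S$. Its intersection with $\S$ is thus open and closed in the segment. It misses the endpoints, so it is empty.

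(2) For $p\in\p M$ and $y\in K$, convexity gives $\<y,\nu(p)\>\le-c$. Hence
\begin{equation}\label{avoid}
|y|\ge c\quad\text{and}\quad\<y,\bar\nu(p)\>\le0=\<x(p),\bar\nu(p)\>.
\end{equation}
The second inequality is strict on $\inte K$. So $0\notin\inte K$, and the radial projection of $\inte K$ to $\SS^n$ misses $\p\S$. This projection is connected and meets $\widehat{\p\S}$, so it lies in $\widehat{\p\S}$. By continuity, $y/|y|\in K$ for all $y\in K\setminus\{0\}$. Thus $\<x/|x|-x,\nu\>\le0$ wherever $x\neq0$, and $\<x,\nu\>\le0$ on $M$.

Among the maximum points of $\<x,\nu\>$, choose one with $|x|$ largest. If it lies on $\p M$, we are done. Otherwise consider the integral curve of the tangential part $x^\top$ starting there. Along it, $\<x,\nu\>$ has derivative $\<h(x^\top),x^\top\>\ge0$ and $|x|^2$ has derivative $2|x^\top|^2$. Our choice forces $x^\top=0$ at the chosen point, where therefore $\<x,\nu\>=-|x|\le-c$.

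(3) Let $y_0$ be the point of $K$ nearest to the origin. It lies in $\S\setminus\p\S$, and $|y_0|\ge c$ by \eqref{avoid}. If $|y_0|=c$, then $\<y_0,\nu\>\ge-c\ge\<x,\nu\>$ on $M$. Every $\nu(p)$ is then an outer normal of $K$ at the smooth boundary point $y_0$, so $\nu$ is constant and $\S$ is a flat ball.

Hence $|y_0|>c$, and we set $e=y_0/|y_0|$. Then $x_e\ge|y_0|>c$, so $\phi>0$. The outer normal at $y_0$ is $-e$, so $y_0+\varepsilon e\in\inte K$ for small $\varepsilon>0$. This gives
\[
(|y_0|+\varepsilon)\nu_e<\<x,\nu\>\le0 .
\]
It follows that $\nu_e<0$ and $\<x,\nu\>>\nu_e$. Finally,
\[
\psi=x_e\<x,\nu\>-\tfrac12(1+|x|^2)\nu_e>-\tfrac12|x-e|^2\nu_e\ge0.\qedhere
\]
\end{proof}

\subsection{Weighted curvature integrals as mixed volumes}

The functions
\begin{equation}\label{ab}
a_0:=\tfrac12(1-|x|^2),\qquad b_0:=-\<x,\nu\>-c
\end{equation}
vanish on $\p M$, and they are nonnegative when $\S$ is convex. As we shall see, $(x',a_0)$ and $(\nu',b_0)$ are boundary points of two convex bodies with a common outer normal.

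\begin{prop}\label{key}
Let $\S$ be admissible with respect to $e$, and let $K=\widehat\S$. In $e^\perp\times\RR\cong\RR^{n+1}$ define
\begin{align*}
P&=\{(y',\eta):y\in K,\ 0\le\eta\le\tfrac12(1-|y|^2)\},\\
Q&=\{(y',\eta):|y|\le1,\ 0\le\eta\le-S_K(y)-c\}.
\end{align*}
These are convex bodies, and the positive numbers $v_j:=(n+1)V(P[n+1-j],Q[j])$ satisfy
\begin{equation}\label{mink}
\int_\S\psi H_j\,dA=v_j,\qquad\int_\S\phi H_j\,dA=v_{j+1},\qquad0\le j\le n .
\end{equation}
Consequently,
\begin{equation}\label{logc}
\frac{v_0}{v_1}\le\frac{v_1}{v_2}\le\dots\le\frac{v_n}{v_{n+1}} .
\end{equation}
\end{prop}

Note that \eqref{mink} contains, for admissible $\S$, the Minkowski formulas $\int\phi H_{j-1}=\int\psi H_j$ of \cite{WX,WeX}.

\begin{proof}
Both sets are linear images of compact convex subsets of $\RR^{n+2}$. Both have interior points. For $Q$ this holds because $\max_{|y|\le1}(-S_K(y))=\operatorname{dist}(0,K)>c$.

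\textbf{Step 1.} Fix a point of $\S$. Its normal line meets $e^\perp$ at $z=x+\lambda\nu$, where $\lambda=x_e/|\nu_e|>0$. Put $N=(z,1)$. Since $x$ is the point of $K$ nearest to $z$, for $y,\eta$ as in the definition of $P$ we have
\[
\<y',z\>+\eta\le\tfrac12\big(1+|z|^2-|z-y|^2\big)\le\tfrac12\big(1+|z|^2-\lambda^2\big)=\psi/|\nu_e| ,
\]
with equality at $(x',a_0)\in P$. For $y,\eta$ as in the definition of $Q$,
\[
\<y',z\>+\eta\le\<y,z-x\>-c\le\lambda-c=\phi/|\nu_e| ,
\]
with equality at $(\nu',b_0)$. This point belongs to $Q$, because $S_K(\nu)=\<x,\nu\>$ and $b_0\ge0$. Thus
\begin{equation}\label{supp}
S_P(N)=\psi/|\nu_e|,\qquad S_Q(N)=\phi/|\nu_e| .
\end{equation}

\textbf{Step 2.} Let $\tau\ge0$ and $L=P+\tau Q$. Like $P$ and $Q$, the body $L$ is the region between a convex base $G\subset e^\perp$ and the graph of a concave function $g\ge0$, and $g>0$ on $\inte G$. Define $Z=x'+\tau\nu':M\to G$. By Step 1, $N$ is an outer normal of $L$ at $(Z,a_0+\tau b_0)$, so
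\[
g\circ Z=a_0+\tau b_0 .
\]
The Jacobian of $Z$ with respect to $dA$ is $|\nu_e|\det(I+\tau h)>0$.

The map $Z$ is injective. Indeed, $\nu$ is an outer normal of $K+\tau\overline{\BB}^{n+1}$ at $x+\tau\nu$, and $\nu_e<0$. So $x+\tau\nu$ is the lowest point of that body on the line $Z+\RR e$, and $x$ is its nearest point in $K$.

The map $Z$ is also onto. Since $g\circ Z=0$ on $\p M$, we have $Z(\p M)\subset\p G$. Hence $Z(\inte M)$ is open and closed in $\inte G$, and so equals $\inte G$. By compactness $Z(\p M)=\p G$, and $g=0$ on $\p G$.

\textbf{Step 3.} By Step 2, $\p L$ consists of the base and the graph of $g$. The base does not contribute to \eqref{mixed}, because $S_P$ and $S_Q$ vanish at $(0,-1)$. On the graph, $\nu_L\,d\mathcal H^n=N|\nu_e|\det(I+\tau h)\,dA$. So \eqref{supp} gives
\begin{align*}
(n+1)V\big(P,(P+\tau Q)[n]\big)&=\int_\S\psi\det(I+\tau h)\,dA,\\
(n+1)V\big(Q,(P+\tau Q)[n]\big)&=\int_\S\phi\det(I+\tau h)\,dA .
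\end{align*}
Comparing the coefficients of $\tau^j$ yields \eqref{mink}. By \eqref{classical}, $v_j^2\ge v_{j-1}v_{j+1}$ for $1\le j\le n$, which is \eqref{logc}.
\end{proof}

\section{A constrained flow of first order}\label{sec3}

Fix $l\in\{0,\dots,n\}$ and a hypersurface $\S_0$ which is admissible with respect to $e$. We treat $x,\nu:M\to\RR^{n+1}$ as independent unknowns. Starting from the embedding and the normal of $\S_0$, we solve
\begin{equation}\label{flow}
\left\{\begin{aligned}
\dot x&=x_eu+\big(\rho c+\tfrac12(1+|x|^2)\big)e,\\
\dot\nu&=\nu_eu-\<\nu,u\>e,
\end{aligned}\right.
\qquad u:=\rho\nu-x,\qquad\rho(t):=\frac{\int_M\psi H_l\,dA}{\int_M\phi H_l\,dA}.
\end{equation}
Here a dot denotes $\p_t$. For a general pair $(x,\nu)$, the form $\binom nlH_l\,dA$ means the coefficient of $\tau^l$ in $\det(\nu,\p_1(x+\tau\nu),\dots,\p_n(x+\tau\nu))\,dp$, with the orientation that makes $dA$ positive at $t=0$. We shall see that $\nu$ remains the unit normal of $\S_t=x(M,t)$. The normal speed is then
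\[
\<\dot x,\nu\>=\rho\phi-\psi .
\]

\begin{prop}\label{mono}
While $\S_t$ is admissible, $W_{l,\theta}(\widehat{\S_t})$ is constant and $W_{k,\theta}(\widehat{\S_t})$ is non-decreasing for $0\le k<l$.
\end{prop}

\begin{proof}
By \eqref{mink}, $\rho=v_l/v_{l+1}$. Proposition \ref{fvf} gives
\[
\frac d{dt}W_{k,\theta}(\widehat{\S_t})=\frac{n+1-k}{n+1}\,v_{k+1}\Big(\frac{v_l}{v_{l+1}}-\frac{v_k}{v_{k+1}}\Big),
\]
and we apply \eqref{logc}.
\end{proof}

The next three subsections prove the following result.

\begin{thm}\label{flowthm}
The system \eqref{flow} has a smooth solution for all $t\ge0$. Each $\S_t$ is admissible, and it is strictly convex for $t>0$. There is $R\in(0,\infty)$ such that $W_{k,\theta}(\widehat{\S_t})\to f_k(R)$ as $t\to\infty$, for all $0\le k\le n+1$.
\end{thm}

\subsection{Evolution equations}

The numerator and denominator of $\rho$ are polynomial functionals on the Banach space $C^1(M,\RR^{2n+2})$, and both are positive at $t=0$ by \eqref{mink}. The Picard-Lindel\"of theorem gives a unique short-time solution, with $\rho$ smooth in $t$. Once $\rho(t)$ is known, \eqref{flow} is one ordinary differential equation in $\RR^{2n+2}$, with $p\in M$ entering only through the initial value. So the solution is smooth in $(p,t)$.

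Define the skew-symmetric map $Ay:=y_eu'-\<y,u'\>e=y_eu-\<y,u\>e$. Then $\dot\nu=A\nu$, so $|\nu|=1$. Both the boundary conditions and the curvatures are governed by the linear system
\begin{equation}\label{star}
\dot a=x_e(\rho b-a),\qquad\dot b=\nu_e(\rho b-a).
\end{equation}

\begin{prop}\label{evol}
The following hold along \eqref{flow}.
\begin{enumerate}
\item The pair $(a_0,b_0)$ of \eqref{ab} solves \eqref{star}.
\item Fix $p\in M$ and an orthonormal basis $E_1,\dots,E_n\in T_pM$ of principal directions of $\S_0$, with curvatures $\kappa_i$. Let $(a_i,b_i)$ solve \eqref{star} with initial value $(1,\kappa_i)$, and let $e_i$ solve $\dot e_i=Ae_i$ with initial value $dx(E_i)$. Then $e_1,\dots,e_n,\nu$ are orthonormal and
\[
dx(E_i)=a_ie_i,\qquad d\nu(E_i)=b_ie_i .
\]
In particular, while all $a_i>0$, the map $x$ is an immersion with unit normal $\nu$ and principal curvatures $b_i/a_i$.
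\item With $\chi:=\frac12(1+|x|^2)+c\<x,\nu\>=\frac12(|x+c\nu|^2+s^2)$,
\[
\dot\nu_e=u_e\nu_e-\rho+\<x,\nu\>,\qquad\dot\phi=u_e\phi+\chi,\qquad\dot\psi=u_e\psi+\rho\chi .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $\<x,u\>+\rho c+\frac12(1+|x|^2)=a_0-\rho b_0$. By \eqref{flow}, $\<x,\dot x\>$ is $x_e$ times this quantity, and $\<\dot x,\nu\>+\<x,\dot\nu\>$ is $\nu_e$ times it.

(2) Orthonormality is preserved because $A$ is skew-symmetric. Differentiating \eqref{flow} along $E_i$, we see that $(\xi,\zeta)=(dx(E_i),d\nu(E_i))$ solves the linear system
\begin{align*}
\dot\xi&=A\xi+x_e(\rho\zeta-\xi)+\rho\<\nu,\xi\>e,\\
\dot\zeta&=A\zeta+\nu_e(\rho\zeta-\xi)-\<\nu,\rho\zeta-\xi\>e .
\end{align*}
Since $e_i\perp\nu$, the pair $(a_ie_i,b_ie_i)$ solves it too, with the same initial value.

(3) The formula for $\dot\nu_e$ and $\dot x_e=u_ex_e+\rho c+1-a_0$ are the $e$-components of \eqref{flow}. They give $\dot\phi$. Next, $\psi=-(b_0+c)x_e-(1-a_0)\nu_e$, and $\nu_e\dot a_0=x_e\dot b_0$ by (1). Hence $\dot\psi=\<x,\nu\>\dot x_e-(1-a_0)\dot\nu_e=u_e\psi+\rho\chi$.
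\end{proof}

\subsection{Estimates and long-time existence}

Below, $\delta$ and $C$ denote positive constants depending only on the initial data. Let $\rho_-(t)$ and $\rho_+(t)$ be the minimum and maximum of $\psi/\phi$ on $M$.

\begin{prop}\label{est}
While $\S_t$ is admissible, $\rho_-$ is non-decreasing, $\rho_+$ is non-increasing, and
\[
\rho_-\le\rho\le\rho_+,\qquad\rho_+-\rho_-\le C\exp(-st),\qquad x_e\ge\phi\ge\delta .
\]
\end{prop}

\begin{proof}
The number $\rho$ is the mean of $\psi/\phi$ with respect to the measure $\phi H_l\,dA$, so $\rho_-\le\rho\le\rho_+$. By Proposition \ref{evol} (3),
\[
\p_t\frac\psi\phi=\frac\chi\phi\Big(\rho-\frac\psi\phi\Big),\qquad\text{where }\chi\ge s|x+c\nu|\ge s\phi .
\]
The functions $\rho_\pm$ are locally Lipschitz. Evaluating at extremal points, we get for almost every $t$
\[
\dot\rho_+\le s(\rho-\rho_+)\le0,\qquad\dot\rho_-\ge s(\rho-\rho_-)\ge0 .
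\]
Subtracting gives the decay of $\rho_+-\rho_-$. Finally $|u|\le1+\rho_+(0)$, so $\dot\phi\ge-C\phi+\frac12s^2$, which bounds $\phi$ from below.
\end{proof}

\begin{prop}
The solution exists for all $t\ge0$. Each $\S_t$ is admissible, and it is strictly convex for $t>0$.
\end{prop}

\begin{proof}
As long as $\rho>0$ and $x_e>0>\nu_e$, the off-diagonal coefficients of \eqref{star} are positive. So a solution starting with $a>0$, $b\ge0$ has $a,b>0$ afterwards, while the zero solution stays zero. By Proposition \ref{evol}, for such times $t>0$ we have $a_0=b_0=0$ on $\p M$ and $a_0>0$ on $\inte M$, and $x$ is a strictly convex immersion. Embeddedness and the signs of $\rho,\phi,\psi,\nu_e$ are open conditions. Hence $\S_t$ is admissible for a short time.

Let $[0,T^*)$ be the largest interval of this form on which the solution exists and is admissible, and suppose $T^*<\infty$. It suffices to show that $\S_t$ tends smoothly to an admissible hypersurface as $t\to T^*$, since we can then restart the flow.

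The quantities $x,\nu,\rho$ are bounded, and the spatial derivatives of $(x,\nu)$ solve, order by order, linear equations with bounded coefficients. So $(x,\nu)$ converges in $C^\infty(M)$. On $[0,T^*)$ we have
\[
\phi\ge\delta,\qquad\psi\ge\rho_-(0)\delta,\qquad\p_t|\nu_e|\ge-C|\nu_e|,\qquad\dot a_i\ge-a_i\quad(0\le i\le n).
\]
Thus the limit is an immersion with all the required properties, except possibly injectivity.

Suppose that $x(p)=x(q)$ at time $T^*$. By the convexity of $\widehat{\S_t}$ for $t<T^*$, the function $\<x-x(p),\nu(p)\>$ is nonpositive on $M$, and it vanishes at $q$. If $q\in\inte M$, it follows that $\nu(p)=\pm\nu(q)$. If $q\in\p M$, then $p\in\p M$ and both normals are orthogonal to $dx(T_q\p M)$, so $\bar\nu(p)=\pm\bar\nu(q)$. The minus sign is excluded in both cases, because $\psi=\<X_e,\nu\>$ is positive and equals $-s\<\bar\nu,e\>$ on $\p M$. Hence $(x,\nu)$ takes the same value at $p$ and $q$. By backward uniqueness for the ordinary differential equation, this also holds at $t=0$, so $p=q$.
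\end{proof}

\subsection{Convergence of the flow}

\begin{proof}[Proof of Theorem \ref{flowthm}]
It remains to find the limit. By Proposition \ref{est}, there is $R\in(0,\infty)$ with $|\rho-R|\le C\exp(-st)$. For $t\ge1$ consider the principal radii $r_i=a_i/b_i$ and the vector $w=x'-R\nu'$. From \eqref{star} and \eqref{flow},
\[
\dot r_i=-(x_e-r_i\nu_e)(r_i-\rho),\qquad\dot w=-(x_e-R\nu_e)\big(w-(\rho-R)\nu'\big).
\]
The first equation moves $r_i$ towards $\rho$, so $r_i$ stays in a fixed compact subset of $(0,\infty)$. The factors $x_e-r_i\nu_e$ and $x_e-R\nu_e$ therefore lie in $[\delta,C]$. It follows that $r_i\to R$ and $w\to0$ exponentially, uniformly on $M$.

Consequently $u'=(\rho-R)\nu'-w$, the map $A$ and $\dot a_i/a_i=x_e(\rho/r_i-1)$ all decay exponentially. So $\nu$ and $e_i$ converge uniformly, and $a_1,\dots,a_n$ converge uniformly to positive limits. By Proposition \ref{evol} (2), $\nu$ converges in $C^1$ to an immersion and $d(x-R\nu)\to0$ uniformly. On $\p M$ we have
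\[
|x-R\nu|=d(R),\qquad(x-R\nu)'=w\to0,\qquad(x-R\nu)_e>0 .
\]
Hence $x-R\nu\to d(R)e$ on $M$, and $x$ converges in $C^1$ to an immersion $M\to C_{\theta,R}(e)$. This immersion maps boundary to boundary and, being open on $\inte M$, interior to interior. It is thus a covering of a disk, and so a diffeomorphism.

By \eqref{def} and \eqref{hhat}, $W_{k,\theta}(\widehat{\S_t})$ is a fixed linear combination of $|\widehat{\S_t}|$, $|\widehat{\p\S_t}|$ and integrals over $\S_t$ and $\p\S_t$ of polynomials in the principal curvatures. The embeddings converge in $C^1$ and the curvatures tend uniformly to $1/R$. So each term converges to its value on $C_{\theta,R}(e)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
\textbf{Step 1: the model hypersurfaces.} With $\varepsilon=1/r$, the equation of $C_{\theta,r}(e)$ is
\[
\varepsilon(1+|y|^2)+2c=2\sqrt{1+2c\varepsilon+\varepsilon^2}\;y_e .
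\]
So these hypersurfaces form a smooth family for $\varepsilon\in[0,\infty)$, and each $f_k$ is continuous on $(0,\infty]$. With respect to $r$, the normal speed is $1+\frac{r+c}{d(r)}\nu_e$, which is positive because $r+c<d(r)$. By Proposition \ref{fvf},
\begin{equation}\label{fk}
\frac{df_k}{dr}=(n+1-k)\,r^{-k}\gamma(r),
\end{equation}
where $\gamma>0$ does not depend on $k$. Hence $f_0,\dots,f_n$ are strictly increasing and $f_{n+1}$ is constant.

To find this constant, let $r\to0$. Then $\widehat{\p C_{\theta,r}(e)}$ is a geodesic ball shrinking to a point, so $W_j^{\SS^n}\to0$ for $j\le n-1$. The integral of $H_n$ is the area of the Gauss image $\{y\in\SS^n:-y_e\ge(r+c)/d(r)\}$, which tends to a geodesic ball of radius $\theta$. Therefore
\[
(n+1)f_{n+1}=\omega_{n-1}\int_0^\theta\sin^{n-1}\alpha\,d\alpha=\frac{\omega_n}2I_{\sin^2\theta}\Big(\frac n2,\frac12\Big).
\]
Thus caps and flat balls satisfy \eqref{gbc}. They give equality in \eqref{af} by the definition of $f_k$.

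\textbf{Step 2: the formula and the inequalities.} Assume that $\S$ is not a flat ball. By Proposition \ref{convex}, we may start the flow \eqref{flow} from $\S$ with any index $l\in\{0,\dots,n\}$. Let $R_l$ be the radius given by Theorem \ref{flowthm}. By Proposition \ref{fvf}, $W_{n+1,\theta}$ is constant along the flow, which proves \eqref{gbc}. By Proposition \ref{mono},
\[
W_{l,\theta}(\widehat\S)=f_l(R_l),\qquad W_{k,\theta}(\widehat\S)\le f_k(R_l)\quad\text{for }k<l .
\]
Hence $R_l=f_l^{-1}(W_{l,\theta}(\widehat\S))$ and $R_0\le R_1\le\dots\le R_n$. This is \eqref{af}.

\textbf{Step 3: equality.} Suppose that $R_k=R_l=:R$ for some $k<l$. Then $R_{l-1}=R$, so both $W_{l-1,\theta}$ and $W_{l,\theta}$ are constant along the flow with index $l$. By Step 2, each $\S_t$ minimizes
\[
W_{l,\theta}-(f_l\circ f_{l-1}^{-1})(W_{l-1,\theta})
\]
among convex hypersurfaces with $\theta$-capillary boundary. As in Guan-Li \cite{GL09}, we use the Euler-Lagrange equation. For $t>0$, $\S_t$ is strictly convex, so all small variations supported in its interior are allowed. Proposition \ref{fvf} and \eqref{fk} then give
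\[
H_{l-1}=RH_l\quad\text{on }\S_t .
\]
If $l\ge2$, this equation and \eqref{mink} yield
\[
\int_{\S_t}\phi\,\frac{H_{l-1}^2-H_{l-2}H_l}{H_l}\,dA=Rv_l-v_{l-1}=\int_{\S_t}\psi\,(RH_l-H_{l-1})\,dA=0 .
\]
If $l=1$, they yield
\[
\int_{\S_t}\psi\,\frac{H_1^2-H_2}{H_1}\,dA=v_1-Rv_2=\int_{\S_t}\phi\,(1-RH_1)\,dA=0 .
\]
In both cases Newton's inequality shows that $\S_t$ is umbilic, so all its principal curvatures equal $1/R$. Letting $t\to0$, the same holds for $\S$. Thus $x-R\nu$ is a constant vector, whose length is $d(R)$ by the boundary condition. So $\S$ is a spherical cap with $\theta$-capillary boundary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} S. Bi and Y. Hu, \emph{A Reilly approach to weighted curvature integral inequalities in hyperbolic space}, arXiv:2611.02882.

\bibitem{BS} J. Bokowski and E. Sperner, \emph{Zerlegung konvexer K\"orper durch minimale Trennfl\"achen}, J. Reine Angew. Math. 311/312 (1979), 80--100.

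\bibitem{Cecil} T. E. Cecil, \emph{Lie Sphere Geometry}, 2nd ed., Springer, 2008.

\bibitem{GL09} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009), 1725--1732.

\bibitem{GL15} P. Guan and J. Li, \emph{A mean curvature type flow in space forms}, Int. Math. Res. Not. (2015), 4716--4740.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{HWYZ} Y. Hu, Y. Wei, B. Yang and T. Zhou, \emph{On the mean curvature type flow for convex capillary hypersurfaces in the ball}, arXiv:2209.12488.

\bibitem{LWZ} T. Luo, Y. Wei and R. Zhou, \emph{Alexandrov--Fenchel inequalities for convex domains in the sphere}, arXiv:2609.13829.

\bibitem{MWWX} X. Mei, G. Wang, L. Weng and C. Xia, \emph{Alexandrov-Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary II}, arXiv:2408.13655.

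\bibitem{PS} S. Pan and J. Scheuer, \emph{Capillary quermassintegral inequalities in the unit ball}, arXiv:2604.15993.

\bibitem{PY} S. Pan and B. Yang, \emph{Inverse curvature flows for capillary hypersurfaces in the unit ball}, arXiv:2507.12097.

\bibitem{Reilly} R. C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. 8 (1973), 465--477.

\bibitem{SWX} J. Scheuer, G. Wang and C. Xia, \emph{Alexandrov-Fenchel inequalities for convex hypersurfaces with free boundary in a ball}, J. Differential Geom. 120 (2022), 345--373.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SvH} Y. Shenfeld and R. van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. 147 (2019), 5385--5402.

\bibitem{WX} G. Wang and C. Xia, \emph{Uniqueness of stable capillary hypersurfaces in a ball}, Math. Ann. 374 (2019), 1845--1882.

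\bibitem{WZ} Y. Wei and X. Zhang, \emph{Alexandrov--Fenchel inequalities for convex bodies in hyperbolic space}, arXiv:2611.41083.

\bibitem{WeX} L. Weng and C. Xia, \emph{Alexandrov-Fenchel inequality for convex hypersurfaces with capillary boundary in a ball}, Trans. Amer. Math. Soc. 375 (2022), 8851--8883; arXiv:2111.05773.

\bibitem{Xu} B. Xu, \emph{Alexandrov--Fenchel inequalities for weighted curvature integrals in space forms}, arXiv:2610.40087.

\end{thebibliography}
\end{document}
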